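\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TN}{\mathcal{T}(\mathcal{N})}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\essnorm}[1]{\| #1 \|_{\mathrm{ess}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Proper Ideals of Nest Algebras]{An Elementary Proof of Orr's Criterion
for Proper Ideals of Nest Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Orr determined which operators in a nest algebra lie in a proper two-sided
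  ideal, using the solution of the Kadison--Singer Problem, the Similarity
  Theorem and the Interpolation Theorem. We give a short proof which assumes none
  of these. Paving is derived from the second derivative test, and the other two
  theorems are replaced by an explicit expansion of the identity operator.
\end{abstract}

\maketitle

\section{Introduction}

If an upper triangular $n \times n$ matrix has no zero on its diagonal then it is
invertible, and so lies in no proper ideal of the upper triangular matrices.
(Ideals will always be two-sided.) An upper triangular operator on $\ell^2(\NN)$
can fail to be invertible even when all its diagonal entries equal $1$, and it
was left open in \cite[Section 8]{DHO} whether such an operator can lie in a
proper ideal. Orr \cite{Orr14} showed that it cannot. This is a special case of
his criterion for an element of an arbitrary nest algebra to lie in a proper
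ideal, from which he went on to describe the strong radical and the maximal
ideals.

Three substantial theorems carry Orr's argument. Davidson's Similarity Theorem
\cite{Dav84} separates the continuous part of the nest from the atoms, the
Interpolation Theorem of \cite{Orr95} deals with the continuous part, and the
solution of the Kadison--Singer Problem by Marcus, Spielman, and Srivastava
\cite{MSS} deals with the atoms. In this paper we shall prove the full criterion
(Theorem~\ref{criterion}) from calculus, basic Hilbert space theory and
Plancherel's theorem. For the finite rank atoms we still use paving, but we prove
it, in about a page, by maximizing one explicit function and counting dimensions
(Lemma~\ref{vectors}). The rest of the nest is handled all at once, with no change
of nest, by a telescoping sum of convolution operators (Lemma~\ref{volterra}).

The statement of Lemma~\ref{vectors} is not new. It is a form of Weaver's
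conjecture \cite{Wea}, first proved in \cite{MSS}, with far better constants, by
means of interlacing families and real stable polynomials. Several proofs without
those tools appeared in 2026. That of Akbas and Sra \cite{AS} rests on Gaussian
estimates and a vector balancing theorem. Ezeunala and Jiang \cite{EJ},
Kathuria \cite{Kat}, and Song and Yue \cite{SY} gave polynomial time algorithms,
and an extension to higher rank is in \cite{JSS}. The potential method of
\cite{EJ} is the closest to ours. There too a fractional colouring is rounded,
each coordinate is compared with a quantity of resolvent type, and second-order
terms rule out getting stuck. But the potential in \cite{EJ} is the value of a
semidefinite program, whose optimizer must be shown to be smooth and then
differentiated. By allowing many colours, and asking for neither an algorithm nor
good constants, we can use a function given by a formula.

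Resolvent barriers come from Batson, Spielman, and Srivastava \cite{BSS}, and
playing off free variables against constraints comes from Beck and Fiala
\cite{BF}. The preliminary colouring in Lemma~\ref{paving} is a known device (see
\cite{BHKW}). Lemma~\ref{volterra} is a one-sided version of Calder\'on's
reproducing formula \cite{Cal}, and the model for cyclic subspaces in
Lemma~\ref{expansion} is standard (see \cite{Erd}). The aim of factoring a
projection as $AXB$ is taken from \cite{Orr95}, and the use of paving to produce an
invertible element of the ideal is taken from \cite{Orr14}.

Our terminology is that of \cite{Dav88}. Throughout, $\Hs$ is a separable complex
Hilbert space. A \textit{nest} $\N$ is a strongly closed chain of projections on
$\Hs$ containing $0$ and $I$. Every non-empty subset of $\N$ has a supremum and an
infimum in $\N$, and these are strong limits of its members. The \textit{nest
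algebra} $\TN$ consists of the bounded operators $X$ with $XN = NXN$ for all
$N \in \N$. An \textit{interval} is a projection $E = N - M$ with $M < N$ in $\N$,
and it is an \textit{atom} if no member of $\N$ lies strictly between $M$ and $N$.
The map $X \mapsto EXE$ is multiplicative on $\TN$ for every interval $E$. Distinct
atoms are orthogonal, and any operator $X = EXE$ supported on an atom commutes
with $\N$.

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\essnorm{\cdot}$ for the trace,
Hilbert--Schmidt and essential norms, and $uw^*$ for the operator
$x \mapsto \ip{x}{w}u$. A countable family $(u_j)$ is \textit{Bessel}, with bound
$b$, if $\sum_j |\ip{x}{u_j}|^2 \le b\|x\|^2$ for all $x$. If $(u_j)$ and $(w_j)$
are Bessel then $\sum_j u_jw_j^*$ converges strongly, in any order, to a bounded
operator.

\section{Examples}

The proof has two halves, and each can be seen in a familiar algebra.

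\begin{example}
  Let $X = I + S$, where $S$ is a strictly upper triangular operator on
  $\ell^2(\NN)$. Suppose that $I$ is a finite sum of diagonal projections
  $P_\sigma$ with $\|P_\sigma S P_\sigma\| \le 1/2$. Then
  $\sum P_\sigma X P_\sigma$ is within $1/2$ of $I$, so it has an upper triangular
  inverse, and $X$ lies in no proper ideal. Lemma~\ref{paving} will supply the
  projections.
\end{example}

\begin{example}
  Let $\N$ consist of the projections of $L^2[0,1]$ onto the subspaces $L^2[0,t]$,
  and let $X$ be multiplication by the indicator of a dense open set of measure
  $1/2$. Then $\|EXE\| = 1$ for every interval $E$, and the criterion asserts that
  $X$ lies in no proper ideal. Multiplying $X$ by diagonal operators cannot show
  this. However, suppose $u$ is supported to the left of an interval $E$, and $w$
  to the right. If $x$ is a unit vector in the ranges of both $E$ and $X$, then
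  \[
    uw^* = (ux^*)\,X\,(xw^*),
  \]
  and both outer factors are in $\TN$. Lemma~\ref{volterra} will express $I$ as a
  sum of such operators $uw^*$, in a way that allows all of them to be factored
  through $X$ simultaneously.
\end{example}

\section{The Main Theorem}

We begin with the two lemmas needed for the finite rank atoms. Sets in a
partition are allowed to be empty.

\begin{lemma}\label{vectors}
  Let $L$ be a positive integer and let $v_1, \ldots, v_n \in \C^d$ satisfy
  $\sum_i v_iv_i^* \le LI$ and $\|v_i\|^2 \le 1/(64L^2)$. Then $\{1, \ldots, n\}$
  can be partitioned into $k = 17L^2$ sets $\sigma$, each satisfying
  $\|\sum_{i\in\sigma} v_iv_i^*\| < 1$.
\end{lemma}

\begin{proof}
  For an array $p = (p_{ic}) \in [0,1]^{n \times k}$ put
  $B_c = \sum_i p_{ic} v_iv_i^*$. When $\|B_c\| < 1$ for every colour $c$, define
  \[
    R_c = (I - B_c)^{-1}, \qquad
    r_{ic} = \ip{R_cv_i}{v_i}, \qquad
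    s_i = \sum_{c=1}^k \max(p_{ic}^2 - 4r_{ic},\, 0).
  \]
  Call row $i$ \textit{finished} if $p_{ic} = 1$ for some $c$. Call $p$
  \textit{admissible} if $\|B_c\| < 1$ for all $c$ and $s_i > 2$ for every
  unfinished row. The constant array $p_{ic} = 1/(2L)$ is admissible, since it has
  $R_c \le 2I$, hence $4r_{ic} \le 1/(8L^2)$, and hence $s_i \ge k/(8L^2) > 2$.

  Take an admissible array whose set $T$ of unfinished rows is as small as
  possible. If $T$ is empty, give each $i$ a colour $c$ with $p_{ic} = 1$; the
  colour classes form the required partition. So suppose that $m = |T| > 0$. Let
  $\Omega$ be the set of arrays which agree with this one on the rows outside $T$,
  and which satisfy $\|B_c\| < 1$ for all $c$ and $s_i > 2$ for all $i \in T$.
  These arrays are admissible, so by minimality none of them has a finished row in
  $T$. Consider on $\Omega$ the continuous function
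  \[
    \Phi = \sum_{i \in T} \log(s_i - 2) - 4\sum_c \tr R_c .
  \]
  Since $s_i \le k$, a lower bound on $\Phi$ keeps each $\|B_c\|$ away from $1$
  and each $s_i$, $i \in T$, away from $2$. Thus the sets $\{\Phi \ge t\}$ are
  compact and $\Phi$ attains its maximum. From now on $p$ is a maximizer, and
  $R_c$, $r_{ic}$, $s_i$ denote values at $p$.

  Call a pair $(i,c)$ \textit{live} if $i \in T$ and $p_{ic}^2 > 4r_{ic}$. A live
  pair has $0 < p_{ic} < 1$ and $r_{ic} < 1/4$. Each term of $s_i$ is at most $1$,
  so every row in $T$ has at least three live pairs, and the total number of live
  pairs is $\ell \ge 3m$.

  We perturb the live entries by a small $h \in \R^\ell$, so that
  $p + h \in \Omega$. Let $\tilde s_i(h)$ be the sum of the quantities
  $p_{ic}^2 - 4r_{ic}$, evaluated at $p + h$, over those $c$ for which $(i,c)$ was
  live at $p$. Let $\tilde\Phi(h)$ be $\Phi(p+h)$ with $\tilde s_i(h)$ in place of
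  $s_i(p+h)$. We have $\tilde s_i(h) \le s_i(p+h)$, with equality at $h = 0$, so
  the smooth function $\tilde\Phi$ has a local maximum at $0$. Write $\delta_i$ for
  the derivative of $\tilde s_i$ at $0$, a linear functional on $\R^\ell$, and put
  \[
    \lambda_i = \frac{1}{s_i - 2}, \qquad
    C_c = I + \sum_{i : (i,c) \text{ live}} \lambda_i v_iv_i^*, \qquad
    H_c = \sum_{i : (i,c) \text{ live}} h_{ic} v_iv_i^* .
  \]
  The perturbation changes $R_c$ by
  $R_cH_cR_c + R_cH_cR_cH_cR_c + O(\|h\|^3)$. Expanding the logarithms as well, we
  obtain
  \begin{align*}
    \tilde\Phi(h) - \tilde\Phi(0)
      ={}& \sum_{\text{live}} 2\lambda_i p_{ic}h_{ic}
           - 4\sum_c \tr(C_cR_cH_cR_c) \\
         & + \sum_{\text{live}} \lambda_i h_{ic}^2 - q(h)
           - \frac12 \sum_{i \in T} \lambda_i^2\,\delta_i(h)^2 + O(\|h\|^3),
  \end{align*}
  where $q$ is the positive semidefinite quadratic form
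  \[
    q(h) = 4\sum_c \tr(C_cR_cH_cR_cH_cR_c)
         = 4\sum_c \|R_c^{1/2}H_cR_cC_c^{1/2}\|_2^2 .
  \]

  Give $\R^\ell$ the Euclidean norm with square $\sum \lambda_i h_{ic}^2$. We shall
  estimate the trace of $q$ relative to this norm in two ways. First, the linear
  part of the expansion vanishes, so
  $4\ip{R_cC_cR_cv_i}{v_i} = 2\lambda_i p_{ic}$ for each live pair. The value of
  $q$ at the corresponding coordinate vector is therefore
  \[
    4r_{ic}\ip{R_cC_cR_cv_i}{v_i} = 2\lambda_i p_{ic} r_{ic} < \lambda_i/2 ,
  \]
  and so the trace of $q$ is less than $\ell/2$. Second, the quadratic part of the
  expansion is nowhere positive, so $q(h) \ge \sum \lambda_i h_{ic}^2$ on the common
  kernel of the $m$ functionals $\delta_i$. That kernel has dimension at least
  $\ell - m \ge 2\ell/3$. As $q$ is positive semidefinite, its trace is at least
  $2\ell/3$. This contradiction shows that $T$ is empty.
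\end{proof}

Given an orthonormal basis $(e_i)$, we write $P_\sigma$ for the projection onto
the closed span of $\{e_i : i \in \sigma\}$.

\begin{lemma}\label{paving}
  Let $S$ be a bounded operator whose matrix $(S_{ij})$ in a finite or countable
  orthonormal basis $(e_i)$ has zero diagonal. Let $\epsilon > 0$ and let
  $L \ge \|S\|^2/\epsilon^2$ be a positive integer. Then the indices can be
  partitioned into $2176L^5$ sets $\sigma$ with
  $\|P_\sigma S P_\sigma\| \le \epsilon$.
\end{lemma}

\begin{proof}
  Suppose first that the basis is finite. Partition the indices into $128L^3$
  classes so as to minimize the sum of $|S_{ij}|^2$ over the pairs $(i,j)$ lying
  in a common class. For fixed $j$, the quantities
  $\sum_{i \in \tau} (|S_{ij}|^2 + |S_{ji}|^2)$ add up over the classes $\tau$ to at
  most $2\|S\|^2$. The class containing $j$ gives the least of them, since
  otherwise we would gain by moving $j$. Hence for each class $\tau$ the vectors
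  $v_j = \epsilon^{-1}P_\tau Se_j$, $j \in \tau$, satisfy
  \[
    \|v_j\|^2 \le \frac{2L}{128L^3} = \frac{1}{64L^2},
    \qquad
    \sum_{j \in \tau} v_jv_j^* = \epsilon^{-2}P_\tau SP_\tau S^*P_\tau \le LI .
  \]
  Lemma~\ref{vectors} divides $\tau$ into $17L^2$ sets $\sigma$ with
  $\|P_\tau SP_\sigma\| < \epsilon$, and this settles the finite case.

  If the basis is infinite, colour the first $n$ indices in this way for every
  $n$, and pass to a subsequence along which the colour of each index is eventually
  constant. The required bound holds for every finite subset of a limiting colour
  class, and therefore for the whole class.
\end{proof}

The next two lemmas account for everything outside the finite rank atoms.

\begin{lemma}\label{volterra}
  There are Bessel sequences $(u_j)$ and $(w_j)$ in $L^2[0,1]$, and numbers
  $0 < \alpha_j < \beta_j < 1$, such that $u_j$ is supported in $[0,\alpha_j]$,
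  $w_j$ is supported in $[\beta_j,1]$, and $\sum_j u_jw_j^* = I$.
\end{lemma}

\begin{proof}
  For $n \in \ZZ$ define $K_n$ on $L^2(\R)$ by
  $(K_n\psi)(x) = \int_1^2 \psi(x + 2^nt)\,dt$. This is the Fourier multiplier with
  symbol $\kappa(2^n\omega)$, where $\kappa(\omega) = \int_1^2 e^{it\omega}\,dt$
  satisfies
  \[
    |\kappa(\omega)| \le \min(1,\, 2/|\omega|), \qquad
    |\kappa(\omega) - 1| \le 2|\omega| .
  \]
  Let $\phi(x) = 3x^2 - 2x^3$. Then $\phi(x) - \phi(y) = f(x,y)g(x,y)$, where
  \[
    f(x,y) = x - y, \qquad g(x,y) = 3(x+y) - 2(x^2 + xy + y^2).
  \]
  The point of this choice is that both factors vanish at $(0,0)$ and at $(1,1)$.
  Since polynomials are Lipschitz on bounded sets, the operators
  $U_n = f(K_n, K_{n+1})$ and $W_n = g(K_n, K_{n+1})$ have symbols bounded in
  modulus by a constant times $\min(|2^n\omega|, |2^n\omega|^{-1})$. By Plancherel's
  theorem, $\sum_n U_nU_n^*$ and $\sum_n W_n^*W_n$ are bounded operators, and
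  \[
    \sum_{n=-m}^{m-1} U_nW_n = \phi(K_{-m}) - \phi(K_m) \longrightarrow I
    \quad\text{strongly as } m \to \infty .
  \]

  For each $n$ choose an orthonormal basis $(e_{nl})_l$ of $L^2(\R)$ in which every
  vector is supported in an interval of length $2^n$. Put $u_{nl} = U_ne_{nl}$ and
  $w_{nl} = W_n^*e_{nl}$. By Parseval's identity and the last paragraph, these
  families are Bessel and $\sum_{n,l} u_{nl}w_{nl}^* = I$. Now $K_n$ and $K_{n+1}$
  move supports to the left by at least $2^n$, their adjoints move supports to the
  right by at least $2^n$, and $f$ and $g$ have no constant term. So if $e_{nl}$ is
  supported in $[\alpha, \alpha + 2^n]$, then $u_{nl}$ is supported in
  $(-\infty, \alpha]$ and $w_{nl}$ in $[\alpha + 2^n, \infty)$. Finally, restrict
  all these functions to $[0,1]$ and discard the pairs in which either restriction
  is zero. Those which remain have $0 < \alpha < \alpha + 2^n < 1$.
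\end{proof}

\begin{definition}
  An interval $E$ of $\N$ \textit{links} the vectors $u$ and $w$ if $uy^*$ and
  $xw^*$ belong to $\TN$ for all $x, y \in E\Hs$.
\end{definition}

This holds if $E = N - M$ with $Mu = u$ and $Nw = 0$. It also holds if $E$ is an
atom and $u, w \in E\Hs$.

\begin{lemma}\label{expansion}
  Let $P$ be the sum of the finite rank atoms of a nest $\N$. Then
  $I - P = \sum_j u_jw_j^*$, where $(u_j)$ and $(w_j)$ are Bessel families with an
  absolute bound, and each pair $u_j, w_j$ is linked by an interval $E_j$ of
  infinite rank.
\end{lemma}

\begin{proof}
  It is enough to split $(I-P)\Hs$ into countably many orthogonal subspaces and to
  expand the projection onto each, using vectors from that subspace and a common
  Bessel bound. On an infinite rank atom $E$, let $u_j = w_j$ run through an
  orthonormal basis and take $E_j = E$.

  There remains the subspace $\Hs_c$ orthogonal to all the atoms. For a unit vector
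  $\xi \in \Hs_c$, the closed span $\Hs_\xi$ of $\{N\xi : N \in \N\}$ lies in
  $\Hs_c$ and reduces $\N$. A maximal orthogonal family of such subspaces therefore
  spans $\Hs_c$, and we need only treat one of them.

  The function $\mu(N) = \|N\xi\|^2$ maps $\N$ onto $[0,1]$. Indeed, for
  $0 \le t < 1$ let $N_- = \sup\{N : \mu(N) \le t\}$ and
  $N_+ = \inf\{N : \mu(N) > t\}$. Then $\mu(N_-) \le t \le \mu(N_+)$, while
  $N_+ - N_-$ is zero or an atom and so annihilates $\xi$. Thus $\mu(N_-) = t$.
  Since $\ip{N\xi}{M\xi} = \min(\mu(N), \mu(M))$, the assignment
  $N\xi \mapsto \chi_{[0,\mu(N)]}$ extends to a unitary from $\Hs_\xi$ onto
  $L^2[0,1]$, under which $N$ becomes multiplication by $\chi_{[0,\mu(N)]}$.

  Transfer the sequences of Lemma~\ref{volterra} to $\Hs_\xi$, and choose
  $M_j, N_j \in \N$ with $\mu(M_j) = \alpha_j$ and $\mu(N_j) = \beta_j$. Then
  $M_ju_j = u_j$ and $N_jw_j = 0$, so $E_j = N_j - M_j$ links $u_j$ and $w_j$. It has
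  infinite rank because its range contains a copy of $L^2[\alpha_j, \beta_j]$.
\end{proof}

\begin{theorem}[Orr \cite{Orr14}]\label{criterion}
  An operator $X \in \TN$ lies in some proper two-sided ideal of $\TN$ if and only
  if, for each $a > 0$, the nest has an interval $E$ of one of these kinds:
  \begin{enumerate}
    \item an interval containing no atom, with $\|EXE\| < a$;
    \item an atom of infinite rank, with $\essnorm{EXE} < a$;
    \item an atom of finite rank $n$, with $\|EXE\|_1 < na$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\J$ be the ideal generated by $X$. According to the type of $E$, let
  $\rho_E(Y)$ denote $\|EYE\|$, $\essnorm{EYE}$ or $\|EYE\|_1/n$. This is a seminorm
  on $\TN$ with $\rho_E(I) = 1$ and $\rho_E(AYB) \le \|A\|\rho_E(Y)\|B\|$. If $\J$
  is not proper then $I$ is a finite sum $\sum A_iXB_i$, so that
  $1 \le \rho_E(X) \sum \|A_i\|\|B_i\|$ for every such $E$. The condition then fails
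  for small $a$.

  Conversely, suppose that for some $a > 0$ there is no interval of any of the
  three kinds. Let $P$ be the sum of the finite rank atoms. We shall show first
  that $I - P \in \J$, and then that $\J$ contains an invertible element.

  We have $\|EXE\| \ge a$ for every interval $E$: either $E$ contains no atom, or
  it contains an atom $F$ and $\|EXE\| \ge \rho_F(X) \ge a$. Moreover,
  \begin{equation}\label{essential}
    \essnorm{EXE} \ge a \quad\text{for every interval $E$ of infinite rank.}
  \end{equation}
  This is clear if $E$ is a finite sum of atoms, since one of them has infinite
  rank. Otherwise there is a strictly monotone sequence in $\N$ between the
  endpoints of $E$, and so $E$ contains pairwise orthogonal intervals
  $F_1, F_2, \ldots$. For compact $K$ we have $\|F_nKF_n\| \to 0$, whence
  $\|EXE - K\| \ge \limsup \|F_nXF_n\| \ge a$.

  Take $u_j$, $w_j$ and $E_j$ from Lemma~\ref{expansion}. We choose orthonormal
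  sequences $(x_j)$ and $(y_j)$, with $x_j, y_j \in E_j\Hs$, such that
  \[
    \gamma_j := \ip{Xx_j}{y_j} \ge a/2, \qquad
    \ip{Xx_j}{y_i} = 0 \quad (i \ne j).
  \]
  To do so at stage $j$, let $G$ be the projection onto the span of the vectors
  $E_jx_i$, $E_jy_i$, $E_jXx_i$ and $E_jX^*y_i$ for $i < j$. As $G$ has finite rank,
  \eqref{essential} gives $\|(E_j - G)X(E_j - G)\| \ge a$. Hence there are unit
  vectors $x_j, y_j$ in the range of $E_j - G$ with $\ip{Xx_j}{y_j} \ge a/2$, and
  the definition of $G$ gives all the orthogonality relations. The series
  \[
    A = \sum_j \gamma_j^{-1} u_jy_j^*, \qquad B = \sum_j x_jw_j^*
  \]
  converge strongly, and their terms lie in $\TN$ because $E_j$ links $u_j$ and
  $w_j$. Thus $A, B \in \TN$, and $AXB = \sum_j u_jw_j^* = I - P$ belongs to $\J$.

  Now let $E$ be an atom of finite rank $n$, and let $V_E$ be a unitary on $E\Hs$
  with $V_EEXE = |EXE|$. If $f_1, \ldots, f_n$ is an orthonormal eigenbasis for
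  $|EXE|$ and $\zeta$ is a primitive $n$th root of unity, then in the orthonormal
  basis $e_l = n^{-1/2}\sum_m \zeta^{lm}f_m$ every diagonal entry of $|EXE|$ equals
  $\|EXE\|_1/n \ge a$. These bases together form a basis of $P\Hs$. The operator
  $V = \sum_E V_E$ commutes with $\N$, as does every bounded operator which is
  diagonal in this basis. (All are taken to be zero on $(I-P)\Hs$.) The diagonal
  entries of $VXP$ are at least $a$, so there is a diagonal operator $D$ with
  $\|D\| \le 1/a$ such that
  \[
    DVXP = P + S,
  \]
  where $S = PSP$ has zero diagonal. By Lemma~\ref{paving}, $P$ is a finite sum of
  diagonal projections $P_\sigma$ with $\|P_\sigma SP_\sigma\| \le 1/2$. Then
  \begin{equation}\label{final}
    Z := AXB + \sum_\sigma P_\sigma DVXP_\sigma
       = I + \sum_\sigma P_\sigma SP_\sigma
  \end{equation}
  belongs to $\J$, and $\|Z - I\| \le 1/2$. The Neumann series shows that $Z$ is
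  invertible in $\TN$, and so $\J = \TN$.
\end{proof}

\section{Notes on Bounds}

The proof gives estimates which do not depend on the nest. Suppose the condition
of Theorem~\ref{criterion} fails at $a$. Then $\|X\| \ge a$ and
$\|S\| \le 2\|X\|/a$, so we may use Lemma~\ref{paving} with
$L = \lceil 16\|X\|^2/a^2 \rceil$. Multiplying \eqref{final} by $Z^{-1}$ gives
\[
  I = \sum_{i=1}^m A_iXB_i, \qquad
  m \le C(\|X\|/a)^{10}, \qquad \|A_i\|\|B_i\| \le C/a,
\]
with $A_i, B_i \in \TN$ and $C$ an absolute constant. The exponent is the price of
the short proof of Lemma~\ref{vectors}; the paving bounds of \cite{MSS} give a
smaller one.

If $\N$ has no finite rank atoms then $P = 0$, no paving is needed, and one term
suffices: $I = AXB$. For continuous nests this is the case of the Interpolation
Theorem used in \cite{Orr14}, obtained here from Lemmas~\ref{volterra}
and~\ref{expansion} and the choice of the vectors $x_j$ and $y_j$.

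\begin{thebibliography}{99}

\bibitem{AS}
E.~Akbas and S.~Sra, \emph{Boolean small-ball inequalities for discrepancy
theory}, arXiv:2609.20785 (2026).

\bibitem{BSS}
J.~Batson, D.~A. Spielman, and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers},
SIAM J. Comput. \textbf{41} (2012), 1704--1721.

\bibitem{BF}
J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math.
\textbf{3} (1981), 1--8.

\bibitem{BHKW}
K.~Berman, H.~Halpern, V.~Kaftal, and G.~Weiss, \emph{Matrix norm inequalities and
the relative Dixmier property}, Integral Equations Operator Theory \textbf{11}
(1988), 28--48.

\bibitem{Cal}
A.~P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method},
Studia Math. \textbf{24} (1964), 113--190.

\bibitem{Dav84}
K.~R. Davidson, \emph{Similarity and compact perturbations of nest algebras},
J. Reine Angew. Math. \textbf{348} (1984).

\bibitem{Dav88}
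K.~R. Davidson, \emph{Nest Algebras}, Pitman Res. Notes Math., vol. 191, 1988.

\bibitem{DHO}
K.~R. Davidson, K.~J. Harrison, and J.~L. Orr, \emph{Epimorphisms of nest
algebras}, Internat. J. Math. \textbf{6} (1995), 657--687.

\bibitem{Erd}
J.~A. Erdos, \emph{Unitary invariants for nests}, Pacific J. Math. \textbf{23}
(1967), 229--256.

\bibitem{EJ}
E.~Ezeunala and H.~Jiang, \emph{Kadison--Singer in deterministic polynomial time},
arXiv:2609.17266 (2026).

\bibitem{JSS}
A.~Jadbabaie, A.~Saberi, and S.~Sra, \emph{Kadison--Singer partitions and
Bilu--Linial graph signings in polynomial time}, arXiv:2609.23855 (2026).

\bibitem{Kat}
T.~Kathuria, \emph{A walk from free probability to matrix discrepancy II: Weaver's
problem and the Kadison--Singer conjecture}, arXiv:2609.18913 (2026).

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Interlacing families II:
Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math.
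(2) \textbf{182} (2015), 327--350.

\bibitem{Orr95}
J.~L. Orr, \emph{Triangular algebras and ideals of nest algebras}, Mem. Amer. Math.
Soc. \textbf{117} (1995), no.~562.

\bibitem{Orr14}
J.~L. Orr, \emph{The maximal two-sided ideals of nest algebras}, arXiv:1401.1433
(2014).

\bibitem{SY}
Song and Yue, \emph{Polynomial time algorithms for the Kadison--Singer problem},
preprint (2026), as cited in \cite{EJ, JSS}.

\bibitem{Wea}
N.~Weaver, \emph{The Kadison--Singer problem in discrepancy theory}, Discrete Math.
\textbf{278} (2004), 227--239.

\end{thebibliography}

\end{document}
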